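\documentclass[oneside,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Reinforcement learning with invention always learns to signal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the urn model of Alexander, Skyrms and Zabell for the emergence of a language. A sender observes one of $m$ states and sends a signal to a receiver, who has to guess the state. Both players reinforce the choices that led to a correct guess, and the sender occasionally invents a new signal. When the set of signals is fixed, the players can be trapped for ever in a language that confuses several states. Simulations have suggested that invention removes these traps.

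We prove three results, for any number of states, any distribution of the states, and any invention parameter $\theta>0$. (1) Almost surely, the probability of a correct guess tends to one. (2) The strategies converge almost surely: every signal acquires a single meaning and a positive frequency, and every state gets infinitely many synonyms. (3) The number of wrong guesses in the first $n$ rounds is equivalent in probability to $\kappa_m\theta(\log n)^2\log\log n$, where $\kappa_m$ is explicit and depends only on $m$. The proofs rely on urn comparisons and nested bounds, which resemble those that Kious, Mailler and Schapira used for the trace-reinforced ants process.
\end{abstract}

\section{Introduction and main results}

{\bf Context:}
How can signals come to have a meaning if nobody has agreed on one beforehand? Lewis~\cite{Lewis} turned this question into a game. A sender observes the state of the world and sends a signal. A receiver sees only the signal and guesses the state, and both players win if the guess is right. Skyrms (see~\cite{Skyrms}) proposed to let the players learn by the rule of Roth and Erev~\cite{RE}: each choice is made with probability proportional to a weight, which grows by one whenever that choice leads to a win.

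Two versions of this learning process have been considered (see~\cite{HSTW} for a survey of the dynamics of signalling games):
\begin{itemize}
\item In the first, the set of signals is fixed. Argiento, Pemantle, Skyrms and Volkov~\cite{APSV} proved that, with two equally likely states and two signals, the probability of a correct guess tends to one almost surely. This does not extend to larger games. For equally likely states, Hu, Skyrms and Tarr\`es~\cite{HST} proved that this probability always converges, but also that several states can end up sharing one signal. With three states or more, this {\it partial pooling} has positive probability, however many signals are available. Kious and Tarr\`es~\cite{KT} extended their analysis to general networks.
\item In the second, due to Alexander, Skyrms and Zabell~\cite{ASZ} (see also~\cite[Chapter~10]{Skyrms}), the sender can invent signals. Each of the sender's urns contains a black ball, as in Hoppe's urn~\cite{Hoppe}, and drawing it means trying a signal that has never been used.
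\end{itemize}
The simulations of~\cite{ASZ} indicate that invention lets the players avoid pooling. They raise the following question which, as far as we know, has remained open for every number of states.

\begin{question}\label{q}
Under reinforcement with invention, does the probability of a correct guess tend to one almost surely, whatever the number of states and their probabilities?
\end{question}

{\bf Main contribution:}
We show that the answer is yes (Theorem~\ref{th:main}). The weight of the black ball may be arbitrarily small, and the players may start from an arbitrarily entrenched pooling language.

We then describe the language that emerges (Theorem~\ref{th:language}). No signal is abandoned and none remains ambiguous. Finally, we find the exact asymptotics of the number of wrong guesses, which is only polylogarithmic in the number of rounds (Theorem~\ref{th:errors}). To first order, neither this number nor the number of synonyms of a state depends on the probabilities of the states.

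\medskip
{\bf Discussion:}
Some rules that forget the past, such as win-stay/lose-randomise, are known to reach perfect signalling (see Barrett and Zollman~\cite{BZ}). Here nothing is forgotten, and a signal invented at time~$n$ starts with weight~$2$ against competitors whose weights can be of order~$n$.

Our method shares its use of urn comparisons and successive bounds with the work of Kious, Mailler and Schapira~\cite{KMS} on the trace-reinforced ants process. They view the normalised weights as a stochastic approximation. For two parallel paths \cite[Section~5]{KMS}, they find its limit without a Lyapunov function, by trapping it in a decreasing sequence of boxes. The first box comes from comparisons with urns, made one coordinate at a time. Bounds on all the coordinates then control the drift of each one, and this gives a smaller box.

Our nested bounds concern the sizes of the sender's urns. In~\cite{KMS}, the passage from one box to the next uses the limiting ODE. In our model the dimension is unbounded, and the ODE does not detect invention: it has the same pooling equilibria as with a fixed set of signals. We therefore pass from one box to the next by further urn comparisons. The main difficulty is to show that some new signals are never taken up by a second state. The lower bound we obtain for the probability of this event tends to zero, but slowly enough for a Borel--Cantelli argument.

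We also borrow from other works. Making repeated attempts on fresh ground is the idea of Pemantle and Volkov~\cite{PV} for the vertex-reinforced random walk. Proposition~\ref{prop:own} is close in spirit to the argument by which Beggs~\cite{Beggs} eliminates dominated actions. We use Rubin's construction (see Davis~\cite{Davis}) to estimate the number of balls of the losing colours in a strongly reinforced urn; estimates of this kind are due to Oliveira~\cite{Oliveira} and to Cotar and Limic~\cite{CL}.

We only treat Lewis's payoffs, for which a wrong guess earns nothing. We do not know whether invention leads to optimal communication in all sender--receiver games with common interests.

\subsection{Definition of the model and main results}
Fix an integer $m\geq 2$, positive numbers $p_1,\ldots,p_m$ with sum one, and $\theta>0$. The set of states is $[m]=\{1,\ldots,m\}$. At time $n$, the existing signals are numbered $1,\ldots,K(n)$, and each pair made of a state $i$ and a signal $j$ has a weight $W_{ij}(n)\in\{1,2,\ldots\}$. We set
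\[S_i(n)=\theta+\sum_{j\leq K(n)}W_{ij}(n)\quad\text{ and }\quad R_j(n)=\sum_{i\in[m]}W_{ij}(n).\]
The configuration at time zero is deterministic and arbitrary; in particular, we allow $K(0)=0$. Given the past, round $n+1$ is played as follows:
\begin{itemize}
\item The state is $i$ with probability $p_i$.
\item The sender sends the signal $j\leq K(n)$ with probability $W_{ij}(n)/S_i(n)$, and tries a new signal with probability $\theta/S_i(n)$.
\item On receiving $j\leq K(n)$, the receiver guesses $l\in[m]$ with probability $W_{lj}(n)/R_j(n)$. On receiving a new signal, the receiver guesses uniformly at random.
\item The round then has one of the following {\it outcomes}:
\begin{itemize}
\item if the guess is wrong, the round is a {\it failure} in state $i$, and nothing changes;
\item if the guess is right and the signal is $j\leq K(n)$, the pair $(i,j)$ is {\it reinforced}: $W_{ij}$ increases by one;
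\item if the guess is right and the signal is new, state $i$ {\it creates} the signal $j=K(n)+1$, with weights $W_{ij}(n+1)=2$ and $W_{lj}(n+1)=1$ for all $l\neq i$.
\end{itemize}
\end{itemize}
In terms of urns, $W_{ij}$ counts both the balls of colour $j$ in the sender's urn for state $i$ and the balls of colour $i$ in the receiver's urn for signal $j$. The black ball has weight $\theta$.

We let $\eps(n)$ be the conditional probability, given the first $n$ rounds, that round $n+1$ is a failure, and $M(n)$ be the number of failures in the first $n$ rounds. Our first result answers Question~\ref{q}.

\begin{theorem}\label{th:main}
Almost surely when $n\to+\infty$, we have $\eps(n)\to0$ and $M(n)/n\to0$.
\end{theorem}

This leaves room for the players to keep changing their language, or to keep some rare signals ambiguous. The next result shows that they do neither.

\begin{theorem}\label{th:language}
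Almost surely, $K(n)/\log n\to\theta$, and the following hold.
\begin{enumerate}[{\rm (i)}]
\item For every $j\geq1$, there exist a random state $\mu(j)$ and a random $\chi_j>0$ such that $W_{\mu(j)j}(n)/n\to\chi_j$, while $W_{ij}(n)$ is bounded for all $i\neq\mu(j)$.
\item For every $i\in[m]$, we have $\sum_{j\colon\mu(j)=i}\chi_j=p_i$.
\item For every $i\in[m]$, we have $\#\{j\leq K(n)\colon\mu(j)=i\}/\log n\to\theta/m$.
\end{enumerate}
\end{theorem}

Thus $\mu(j)$ is the meaning of the signal $j$. In the limit, the receiver answers $\mu(j)$ to $j$, and the sender in state $i$ uses each signal $j$ of meaning $i$ with probability $\chi_j/p_i$.

To state our last result, we let $(\xi_{i,r})_{i\in[m],r\geq1}$ be independent exponential variables of mean one, and set
\[T_1=\sum_{r\geq2}\frac{\xi_{1,r}}{r^2}\quad\text{ and }\quad T_i=\sum_{r\geq1}\frac{\xi_{i,r}}{r^2}\quad(2\leq i\leq m).\]
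We let $g_i$ and $g_i^*$ be the densities of $T_i$ and of $\min_{l\neq i}T_l$, and define
\begin{equation}\label{eq:kappa}
\kappa_m=\sum_{i=1}^m\int_0^\infty g_i(t)g_i^*(t)\,\mathrm dt\in(0,+\infty).
\end{equation}

\begin{theorem}\label{th:errors}
Almost surely, $M(n)=(\log n)^{2+o(1)}$. Moreover, in probability when $n\to+\infty$,
\[\frac{n\,\eps(n)}{\log n\,\log\log n}\to2\kappa_m\theta
\quad\text{ and }\quad
\frac{M(n)}{(\log n)^2\log\log n}\to\kappa_m\theta.\]
\end{theorem}

\noindent{\bf Notation:} We let $\mathcal F_n$ be generated by the outcomes of the first $n$ rounds, and write $\P_n$ and $\E_n$ for probability and expectation given $\mathcal F_n$. We set $p_*=\min_ip_i$ and
\[f_i(n)=\frac{p_i}{S_i(n)},\qquad f^+(n)=\max_if_i(n),\qquad f^-(n)=\min_if_i(n).\]
The argument $n$ is sometimes omitted. The constants $c,C>0$ depend only on the parameters and on the initial configuration. In almost sure statements, the constant in $O(\cdot)$ may be random.

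\section{Preliminaries}

\subsection{Urn processes}
The following standard lemma gives the growth of an urn in terms of its drift. We also apply it to processes started at a finite stopping time.

\begin{lemma}\label{lem:count}
Let $(X_n)_{n\geq0}$ be an adapted process with values in $\{1,2,\ldots\}$ and increments in $\{0,1\}$, and let $\pi_n=\P_n(X_{n+1}=X_n+1)$. Then, almost surely,
\begin{enumerate}[{\rm (i)}]
\item $X_n\to+\infty$ if and only if $\sum_n\pi_n=+\infty$, and in that case $X_n\sim\sum_{k<n}\pi_k$;
\item $\sum_n\pi_n/X_n^2<+\infty$;
\item $\log X_n-\sum_{k<n}\pi_k/X_k$ converges to a finite limit.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) is L\'evy's extension of the Borel--Cantelli lemma (see \cite[Sections~4.3 and~4.5]{Durrett}); it does not depend on the value of $X_0$. For (ii), we write
\[\E\sum_n\frac{\pi_n}{X_n^2}=\E\sum_n\frac{X_{n+1}-X_n}{X_n^2}\leq\sum_{x\geq1}\frac1{x^2}.\]
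The same bound shows that the martingale $\sum_{k<n}(X_{k+1}-X_k-\pi_k)/X_k$ is bounded in $L^2$, and thus converges. Since $\sum_{k<n}(X_{k+1}-X_k)/X_k=\sum_{x=X_0}^{X_n-1}1/x$, this gives (iii).
\end{proof}

The {\it quadratic urn} is the Markov chain on $\{1,2,\ldots\}^m$ which, from the composition $w$, adds a ball of colour $i$ with probability $w_i^2/\sum_lw_l^2$. By Rubin's theorem, almost surely only one colour is drawn infinitely often; we call it the winner. We let $L$ be the final number of balls of all the other colours. We let $\nu$ be the total number of balls just after the last draw of a losing colour, or at time zero if there is no such draw. Note that $1\leq L\leq\nu<+\infty$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:quad}
For the quadratic urn started from $(2,1,\ldots,1)$, we have $\E[\log\nu]<+\infty$, and $\E[L^a]<+\infty$ for all $a\in(0,1)$. Moreover, the sum of $J$ independent copies of $L$, divided by $J\log J$, converges in probability to $\kappa_m$ when $J\to+\infty$.
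\end{lemma}

\subsection{The drift of the weights and first bounds}\label{sec:first}
The rules of the game give, for round $n+1$,
\begin{equation}\label{eq:rates}
\P_n\big((i,j)\text{ is reinforced}\big)=f_i\,\frac{W_{ij}^2}{R_j}
\quad\text{ and }\quad
\P_n(i\text{ creates a signal})=\frac{\theta f_i}m,
\end{equation}
as well as
\begin{equation}\label{eq:eps}
\eps(n)=\sum_{i=1}^mf_i\bigg(\theta\Big(1-\frac1m\Big)+\sum_{j\leq K(n)}\frac{W_{ij}(R_j-W_{ij})}{R_j}\bigg).
\end{equation}
By~\eqref{eq:rates}, the drift of the weights of one signal depends on the other signals only through $f_1,\ldots,f_m$. These are the quantities that we will trap between nested bounds.

Let $N_i(n)$ be the number of rounds up to time $n$ in which the state is $i$, and let $M_i(n)$ be the number of those which are failures. Then
\begin{equation}\label{eq:S}
S_i(n)=S_i(0)+N_i(n)-M_i(n)+K(n)-K(0).
\end{equation}
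The process $S_i$ is non-decreasing, and its increments are at most~$2$. Using also $\sum_iW_{ij}^2\geq R_j^2/m$, we get, for all $n\geq\max_iS_i(0)$ and $j\leq K(n)$,
\begin{equation}\label{eq:crude}
f^-(n)\geq\frac{p_*}{3n}
\quad\text{ and }\quad
\P_n\big(R_j(n+1)=R_j(n)+1\big)\geq\frac{p_*R_j(n)}{3mn}.
\end{equation}
By Lemma~\ref{lem:count}(i), almost surely, the birth time $b_j=\inf\{n\geq 0\colon K(n)\geq j\}$ is finite and $R_j(n)\to+\infty$, for every $j\geq1$.

Since $S_i\geq\theta+K$, we have $\E_n[K(n+1)^2-K(n)^2]\leq(2K+1)\theta/(\theta+K)\leq2\theta+1$. Hence $\E[K(n)^2]\leq Cn$ for all $n\geq 1$. We apply Markov's inequality and the Borel--Cantelli lemma to $K$ along powers of two, and Hoeffding's inequality to $N_i$. This shows that, almost surely for all large $n$,
\begin{equation}\label{eq:typical}
K(n)\leq n^{2/3}\quad\text{ and }\quad\max_i|N_i(n)-p_in|\leq n^{2/3}.
\end{equation}
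Together with~\eqref{eq:S}, this gives, almost surely for all $i\in[m]$,
\begin{equation}\label{eq:lower}
S_i(n)\leq p_in+O(n^{2/3})\quad\text{ and }\quad f_i(n)\geq\frac1n-O(n^{-4/3}).
\end{equation}

\subsection{Case when a state has a signal of its own}
We show here that one unambiguous signal is enough for a state to be guessed correctly most of the time, no matter how late this signal appears.

\begin{proposition}\label{prop:own}
Almost surely, for every pair $(i,j)$ such that $R_j(n)-W_{ij}(n)$ is bounded, $W_{ij}(n)/n$ converges to a positive limit,
\[\sum_{n\geq1}\Big|f_i(n)-\frac1n\Big|<+\infty,\quad\text{ and }\quad\frac{S_i(n)}n\to p_i.\]
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:count} to $(W_{ij}(n))_{n\geq b_j}$. By~\eqref{eq:rates}, item (ii) says that $\sum_nf_i(n)/R_j(n)<+\infty$, and item (iii) says that
\[\log W_{ij}(n)-\sum_{k=b_j}^{n-1}f_i(k)\Big(1-\frac{R_j(k)-W_{ij}(k)}{R_j(k)}\Big)\]
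converges. If $R_j-W_{ij}$ is bounded, it follows that
\[\log\frac{W_{ij}(n)}n-\sum_{k=1}^{n-1}\Big(f_i(k)-\frac1k\Big)\]
converges. As $W_{ij}(n)/n$ is bounded, the partial sums of the series $\sum_k(f_i(k)-1/k)$ are bounded from above. The negative parts of its terms are summable by~\eqref{eq:lower}. The series thus converges absolutely, which proves the first two claims.

Now let $\delta\in(0,1)$, and assume that $S_i(n)\leq(1-\delta)^2p_in$ for some $n$. Because $S_i$ is non-decreasing, we have $f_i(k)-1/k\geq\delta/k$ for all $k\in[(1-\delta)n,n]$. These terms contribute at least $\delta^2$ to the series, so this can only happen for finitely many $n$. With~\eqref{eq:lower}, this proves the last claim.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}
The proof consists in establishing, almost surely for all $i\in[m]$, the three nested estimates
\[1-o(1)\leq nf_i(n)\leq(\log n)^{3m+1},\qquad nf_i(n)\to1,\qquad nf_i(n)=1+O\Big(\sqrt{\tfrac{\log n}n}\Big).\]
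We obtain the first in Subsection~\ref{sec:box}. In Subsection~\ref{sec:private}, we use it to find signals to which Proposition~\ref{prop:own} applies. In Subsection~\ref{sec:shrink}, we deduce the other two estimates and the theorem.

\subsection{Proof that none of the sender's urns is much smaller than $n$}\label{sec:box}
We set $\ell(n)=(\log n)^{3m+1}$.

\begin{proposition}\label{prop:box}
Almost surely for all large $n$, we have $\min_iS_i(n)\geq n/\ell(n)$.
\end{proposition}

We argue by induction on the number of large urns. The induction step is the following lemma: the small urns can grow by sharing a new signal before the large ones have had time to use it.

\begin{lemma}\label{lem:step}
There exists $C>0$ such that the following holds for all large $r$, all $n\geq0$ and all non-empty $I\subseteq[m]$. On the event that $S_i(n)\geq r$ for all $i\notin I$,
\[\P_n\Big(\max_{i\in I}S_i(n+\lceil r\rceil)<\frac r{(\log r)^3}\Big)\leq\frac C{(\log r)^2}.\]
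\end{lemma}

\begin{proof}
Set $s=r/(\log r)^3$, and let $j$ be the first signal created after time $n$ by a state of~$I$. Let $n+T$ be the first time, from $n$ on, at which either $\max_{i\in I}S_i\geq s$, or a pair $(l,j)$ with $l\notin I$ has been reinforced.

We first bound $\E_n[T]$. Before time $n+T$, we have $f_i\geq p_*/s$ for all $i\in I$. Thus, as long as $j$ does not exist, each round creates it with probability at least $\theta p_*/(ms)$. Once it exists, set $X=\sum_{i\in I}W_{ij}$. Before time $n+T$, we have $X<ms$ and $R_j\leq X+m-1\leq mX$, so each round increases $X$ with probability
\[\sum_{i\in I}f_i\frac{W_{ij}^2}{R_j}\geq\frac{p_*}s\cdot\frac{X^2/m}{mX}=\frac{p_*X}{m^2s}.\]
Adding up the mean waiting times, we get
\[\E_n[T]\leq\frac{ms}{\theta p_*}+\sum_{1\leq x\leq ms}\frac{m^2s}{p_*x}\leq\frac{Cr}{(\log r)^2}.\]
Before time $n+T$, and once $j$ exists, we have $W_{lj}=1$ and $S_l\geq r$ for all $l\notin I$. Each round thus reinforces one of these pairs $(l,j)$ with probability at most $1/r$, and the probability that this happens by time $n+T$ is at most $\E_n[T]/r$. We also have $\P_n(T>r)\leq\E_n[T]/r$. Outside these two events, $\max_{i\in I}S_i(n+\lceil r\rceil)\geq s$.
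\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:box}]
For a large integer $k$, set $r_0=2^k$ and $r_{d+1}=r_d/(\log r_d)^3$, so that $2^k\geq r_d\geq2^k/k^{3m}$ for all $0\leq d\leq m$. Assume that, for some $0\leq d<m$, there are $d$ states $i$ such that $S_i(d2^k)\geq r_d$. We apply Lemma~\ref{lem:step} to the set $I$ of the other states. With conditional probability at least $1-C/k^2$, there are $d+1$ states $i$ such that $S_i((d+1)2^k)\geq r_{d+1}$. By induction on $d$,
\[\P\big(\min_iS_i(m2^k)<2^k/k^{3m}\big)\leq Cm/k^2.\]
The result follows from the Borel--Cantelli lemma and the monotonicity of the $S_i$'s.
\end{proof}

\subsection{Proof that some signals remain private for ever}\label{sec:private}
Let $j$ be a signal created by a state $i$. We say that $j$ is {\it private} at time $n\geq b_j$ if $W_{lj}(n)=1$ for all $l\neq i$. The round in which it ceases to be private is called its {\it invasion}.

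\begin{proposition}\label{prop:private}
Let $I\subseteq[m]$ be non-empty. Almost surely on the event that $S_l(n)/n\to p_l$ for all $l\notin I$, some state of $I$ creates a signal which is never invaded.
\end{proposition}

We start with two one-step estimates. Assume that $j$ is private at time $n$, and write $X_n=W_{ij}(n)$, so that $R_j(n)=X_n+m-1$. By~\eqref{eq:rates}, the conditional probability $q_n$ that round $n+1$ is the invasion of $j$ satisfies
\begin{equation}\label{eq:q}
q_n\leq\frac1{X_n\min_lS_l(n)}.
\end{equation}
For $x>m$, set $\varphi(x)=1/(x-m)$, which is larger than $1/x$. If $X_n>m$, then
\begin{equation}\label{eq:phi}
\E_n[\varphi(X_{n+1})]=\varphi(X_n)\Big(1-\frac{f_i(n)X_n^2}{(X_n+m-1)(X_n-m+1)}\Big)\leq\big(1-f_i(n)\big)\varphi(X_n).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:private}]
We set $B=12m+8$ and $n_k=(k!)^B$, and we fix an integer $H\geq m+24B/p_*^2$. Throughout the proof, $k$ is larger than a suitable deterministic constant. In particular, $\log n_{k+1}\leq k^2$, and thus
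\begin{equation}\label{eq:scales}
n_{k+1}=(k+1)^Bn_k\quad\text{ and }\quad\ell(n_k)\leq\ell(n_{k+1})\leq k^{6m+2}.
\end{equation}
Let $G_n\in\mathcal F_n$ be the event that~\eqref{eq:typical} holds and $\min_lS_l(n)\geq n/\ell(n)$. Almost surely, $G_n$ holds for all large $n$. Let
\[A_k=G_{n_k}\cap\{S_l(n_k)\geq p_*n_k/2\text{ for all }l\notin I\}.\]
On $A_k$, we let $i$ be the first state of $I$ that minimises $S_i(n_k)$, and we set $s=S_i(n_k)$. By~\eqref{eq:S}, and because $p_i<1$,
\begin{equation}\label{eq:s}
\frac{n_k}{\ell(n_k)}\leq s\leq n_k,\quad\text{ and hence }\quad\min_{l\in[m]}S_l(n)\geq\frac{p_*s}2\quad\text{ for all }n\geq n_k.
\end{equation}
We make one attempt at each time $n_k$ for which $A_k$ holds. The argument has four steps:

{\bf (1)} with probability bounded from below, $i$ quickly gets a private signal of weight $H$;

{\bf (2)} this signal then survives until time $n_{k+1}$ with probability at least $1/k$;

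{\bf (3)} the probability that it is invaded after time $n_{k+1}$ is summable in $k$;

{\bf (4)} we conclude with the Borel--Cantelli lemmas.

\medskip
{\bf (1)} Starting at time $n_k$, we run $H-1$ consecutive stages. The goal of the first stage is that $i$ creates a signal, which we call $j$. The goal of each later stage is that $(i,j)$ is reinforced. A stage ends when its goal is reached, when $j$ is invaded, or after $\lfloor s/H\rfloor$ rounds, whichever comes first. We give up as soon as a stage ends without reaching its goal. Let $A'_k\subseteq A_k$ be the event that all the goals are reached, and let $\sigma$ be the time at which the last one is. On $A'_k$, the signal $j$ is private at time $\sigma\leq n_k+s$, and $X_\sigma=H$.

During these stages, we have $S_i\leq3s$. By~\eqref{eq:rates}, each round reaches the current goal with probability at least $a/s$, where $a=p_*\min(\theta,1)/(3m)$. By~\eqref{eq:q} and~\eqref{eq:s}, it is an invasion with probability at most $2/(p_*s)$. Given the past at the start of a stage, let $\rho$ be the probability that its goal is reached, and let $D$ be its mean duration. Then $\rho\geq aD/s$ and, using Markov's inequality for the time limit,
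\[1-\rho\leq\frac{2D}{p_*s}+\frac D{\lfloor s/H\rfloor}\leq\Big(\frac2{p_*}+2H\Big)\frac\rho a.\]
Thus $\rho$ is bounded from below by a positive constant, and there exists $c>0$ such that
\begin{equation}\label{eq:start}
\P_{n_k}(A'_k)\geq c\,\ind_{A_k}.
\end{equation}

{\bf (2)} In this step and the next, we work on $A'_k$ and conditionally on $\mathcal F_\sigma$. Let $\zeta_k$ be the first $n\geq\sigma$ such that $G_n$ fails, and let $\tau=\min(\zeta_k,n_{k+1})$. We claim that
\begin{equation}\label{eq:survive}
\P_\sigma(j\text{ is private at time }\tau)\geq1/k.
\end{equation}
If $t\geq0$ and $n=\sigma+t<\tau$, then both $G_{n_k}$ and $G_n$ hold, and~\eqref{eq:S} gives
\[S_i(n)\leq s+p_i(n-n_k)+3n_{k+1}^{2/3}\leq3s+p_it.\]
Here we used that $\sigma-n_k\leq s$, and that $3n_{k+1}^{2/3}\leq s$ by~\eqref{eq:scales} and~\eqref{eq:s}. Setting $u=3s/p_*$, we get $f_i(\sigma+t)\geq1/(u+t)$.

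Let $\tilde\P$ be the law of the process in which each round after time $\sigma$ is conditioned, given its past, not to be the invasion of $j$. The probability of a trajectory with no invasion up to time $\tau$ is its probability under $\tilde\P$ multiplied by $\prod_{n=\sigma}^{\tau-1}(1-q_n)$. Since $q_n\leq1/2$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\P_\sigma(j\text{ is private at time }\tau)=\tilde\E\prod_{n=\sigma}^{\tau-1}(1-q_n)\geq\exp\Big(-2\,\tilde\E\sum_{n=\sigma}^{\tau-1}q_n\Big).
\end{equation}
The conditioning can only increase the probability that $(i,j)$ is reinforced, so the upper bound in~\eqref{eq:phi} also holds under $\tilde\P$. By induction on $t$,
\[\tilde\E\big[\varphi(X_{\sigma+t})\ind_{\sigma+t<\tau}\big]\leq\varphi(H)\prod_{r=0}^{t-1}\Big(1-\frac1{u+r}\Big)\leq\varphi(H)\,\frac u{u+t}.\]
By~\eqref{eq:q} and~\eqref{eq:s}, we have $q_n\leq2\varphi(X_n)/(p_*s)$. Since $u-1\geq s$, it follows that
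\[\tilde\E\sum_{n=\sigma}^{\tau-1}q_n\leq\frac{6\varphi(H)}{p_*^2}\sum_{t=0}^{n_{k+1}-1}\frac1{u+t}\leq\frac{6\varphi(H)}{p_*^2}\log\Big(1+\frac{n_{k+1}}s\Big).\]
By~\eqref{eq:scales} and~\eqref{eq:s}, the logarithm is at most $2B\log k$. By our choice of $H$, the right-hand side is then at most $\frac12\log k$, and~\eqref{eq:survive} follows from~\eqref{eq:jensen}.

\medskip
{\bf (3)} We return to the original law. If $\sigma\leq n<\zeta_k$, then~\eqref{eq:S} and~\eqref{eq:typical} give $f_i(n)\geq1/(2n)$. Since $\varphi(H)\leq1$ and $\sigma\leq2n_k$, we deduce from~\eqref{eq:phi} that, for all $n\geq\sigma$,
\[\E_\sigma\big[\varphi(X_n)\ind\{n<\zeta_k\text{ and $j$ is private at time }n\}\big]\leq\prod_{r=\sigma}^{n-1}\Big(1-\frac1{2r}\Big)\leq\sqrt{\frac{2n_k}n}.\]
Let $E_k\subseteq A'_k$ be the event that $j$ is invaded in round $n+1$ for some $n$ with $n_{k+1}\leq n<\zeta_k$. On $G_n$, the bound~\eqref{eq:q} gives $q_n\leq\varphi(X_n)\ell(n)/n$. Therefore, by~\eqref{eq:scales},
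\begin{equation}\label{eq:late}
\P(E_k)\leq\sum_{n\geq n_{k+1}}\frac{\ell(n)}n\sqrt{\frac{2n_k}n}\leq C\ell(n_{k+1})\sqrt{\frac{n_k}{n_{k+1}}}\leq Ck^{6m+2-B/2}=\frac C{k^2}.
\end{equation}

{\bf (4)} Let $A''_k\subseteq A'_k$ be the event that $j$ is private at time $\tau$. It belongs to $\mathcal F_{n_{k+1}}$, and $\P_{n_k}(A''_k)\geq(c/k)\ind_{A_k}$ by~\eqref{eq:start} and~\eqref{eq:survive}. Almost surely on the event of the proposition, $A_k$ holds for all large $k$. Lemma~\ref{lem:count}(i), applied in the filtration $(\mathcal F_{n_k})_k$, then shows that $A''_k$ holds infinitely often. Almost surely, for all large $k$ such that $A''_k$ holds, we have $\zeta_k=+\infty$ and, by~\eqref{eq:late}, $E_k$ fails. For such a $k$, the signal $j$ is private at time $n_{k+1}$ and is not invaded afterwards.
\end{proof}

\subsection{Improving the bounds}\label{sec:shrink}
Let $\mathcal I$ be the random set of states $i$ for which $S_i(n)/n$ does not converge to $p_i$, and let $I\subseteq[m]$ be non-empty. Almost surely on $\{\mathcal I=I\}$, Propositions~\ref{prop:private} and~\ref{prop:own} provide a state $i\in I$ such that $S_i(n)/n\to p_i$, which is absurd. Hence $\mathcal I$ is almost surely empty. We can now apply both propositions with $I=\{i\}$, for each $i$. This shows that, almost surely for all $i\in[m]$,
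\begin{equation}\label{eq:second}
nf_i(n)\to1\quad\text{ and }\quad\sum_{n\geq1}\Big|f_i(n)-\frac1n\Big|<+\infty.
\end{equation}
In particular, $K(n)\sim\theta\log n$ by~\eqref{eq:rates} and Lemma~\ref{lem:count}(i). Furthermore, almost surely,
\begin{equation}\label{eq:Pi}
\frac{\Pi_n}n\to\Pi\in(0,+\infty),\quad\text{ where }\quad\Pi_n=\prod_{k=0}^{n-1}\big(1+f^+(k)\big).
\end{equation}

We measure the ambiguity of a signal $j$ by the two quantities
\[L_j(n)=R_j(n)-\max_iW_{ij}(n)\quad\text{ and }\quad Q_j(n)=\sum_iW_{ij}(n)\big(R_j(n)-W_{ij}(n)\big).\]
The first is non-decreasing in $n$, and $L_jR_j\leq Q_j\leq2L_jR_j$. By~\eqref{eq:eps},
\begin{equation}\label{eq:epsL}
f^-(n)\sum_{j\leq K(n)}\frac{Q_j(n)}{R_j(n)}\leq\eps(n)\leq f^+(n)\Big(\theta m+2\sum_{j\leq K(n)}L_j(n)\Big).
\end{equation}
The following result contains Theorem~\ref{th:main}.

\begin{proposition}\label{prop:third}
Almost surely, $\sum_{j\leq K(n)}L_j(n)$ and $M(n)$ are $O(\sqrt{n\log n})$, while $\eps(n)$ and $\max_i|nf_i(n)-1|$ are $O(\sqrt{(\log n)/n})$.
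\end{proposition}

\begin{proof}
Reinforcing $(i,j)$ adds $2(R_j-W_{ij})$ to $Q_j$. Thus, summing over ordered pairs of distinct states,
\[\E_n[Q_j(n+1)-Q_j(n)]\leq\frac{f^+}{R_j}\sum_{i\neq l}2W_{ij}^2W_{lj}=f^+\sum_{i\neq l}W_{ij}W_{lj}\,\frac{W_{ij}+W_{lj}}{R_j}\leq f^+Q_j.\]
A signal is created with probability at most $\theta f^+$, and it starts with $Q_j=m^2+m-2\leq2m^2$. Hence $Q(n)=2\theta m^2+\sum_{j\leq K(n)}Q_j(n)$ satisfies $\E_n[Q(n+1)]\leq(1+f^+(n))Q(n)$. So $Q(n)/\Pi_n$ is a non-negative supermartingale, and $Q(n)=O(n)$ almost surely by~\eqref{eq:Pi}.

Since $L_j^2\leq Q_j$, the Cauchy--Schwarz inequality gives
\[\sum_{j\leq K(n)}L_j(n)\leq\sqrt{K(n)Q(n)}=O(\sqrt{n\log n}).\]
The bound on $\eps(n)$ follows from~\eqref{eq:epsL}, and the bound on $M(n)$ from Lemma~\ref{lem:count}(i). Finally, $N_i(n)=p_in+O(\sqrt{n\log n})$ almost surely, so~\eqref{eq:S} gives $S_i(n)=p_in+O(\sqrt{n\log n})$. This is the bound on $nf_i(n)-1$.
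\end{proof}

\section{The limiting language: proof of Theorem~\ref{th:language}}
If the $f_i$'s were all equal, then by~\eqref{eq:rates} the weights of each signal would evolve as a quadratic urn. In Subsection~\ref{sec:ac}, we show that they are close enough to being equal for the law of the process to be absolutely continuous with respect to one driven by independent quadratic urns. We deduce the theorem in Subsection~\ref{sec:meaning}.

\subsection{Comparison with independent quadratic urns}\label{sec:ac}
We regard $\P$ as the law of the sequence of outcomes. By~\eqref{eq:rates}, the pair $(i,j)$ is reinforced with conditional probability $a_j\pi_{ij}f_i/\bar f_j$, where
\[a_j=\sum_lf_l\frac{W_{lj}^2}{R_j},\qquad\pi_{ij}=\frac{W_{ij}^2}{\sum_lW_{lj}^2},\qquad\bar f_j=\sum_l\pi_{lj}f_l.\]
We let $\P^0$ be the law obtained by replacing this probability with $a_j\pi_{ij}$, and keeping the probabilities of all the other outcomes. Under both laws, $a_j$ is the conditional probability that $R_j$ increases.

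The law $\P^0$ can be realised as follows. Take independent quadratic urns $(\mathcal U_j)_{j\geq1}$, started from $(W_{ij}(0))_{i\in[m]}$ if $j\leq K(0)$, and from $(2,1,\ldots,1)$ otherwise. Use an independent sequence of uniform variables to decide, in each round, whether there is a failure (and in which state), a creation (and by which state), or a reinforcement (and of which signal). When a signal $j$ is created by a state $c_j$, exchange the colours $1$ and $c_j$ in $\mathcal U_j$. Whenever $j$ is reinforced, read the state from the next draw of $\mathcal U_j$.

The bounds~\eqref{eq:crude} remain true under $\P^0$, so all the draws of all the urns are eventually used. Therefore, $\P^0$-almost surely, the weights of each signal $j$ have a winner $\mu(j)$. We let $L_j=\lim_nL_j(n)$ and $\nu_j$ be the corresponding values of $L$ and $\nu$. Under $\P^0$, the pairs $(L_j,\nu_j)_{j>K(0)}$ are independent and distributed as in Lemma~\ref{lem:quad}.

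\begin{proposition}\label{prop:ac}
The law $\P$ is absolutely continuous with respect to $\P^0$.
\end{proposition}

\begin{proof}
Let $Z_n>0$ be the density of $\P$ with respect to $\P^0$ on $\mathcal F_n$. The singular part of $\P$ with respect to $\P^0$ is its restriction to $\{\limsup_nZ_n=+\infty\}$ (see~\cite[Section~4.3]{Durrett}). It is thus enough to show that $(Z_n)$ is $\P$-almost surely bounded.

Set $U_{n+1}=Z_n/Z_{n+1}-1$. This equals $\bar f_j/f_i-1$ if round $n+1$ reinforces $(i,j)$, and zero if no pair is reinforced. Under $\P$, we have $\E_n[U_{n+1}]=0$ and
\[\E_n[U_{n+1}^2]=\sum_{j\leq K(n)}a_j\sum_i\pi_{ij}\frac{(f_i-\bar f_j)^2}{f_i\bar f_j}.\]
Fix $j$, and let $l$ maximise $W_{lj}$. Since $W_{lj}\geq R_j/m$, we have $1-\pi_{lj}\leq m^2L_j(n)^2/R_j(n)^2$. Because the mean minimises the mean square deviation,
\[\sum_i\pi_{ij}(f_i-\bar f_j)^2\leq\sum_i\pi_{ij}(f_i-f_l)^2\leq m^2(f^+-f^-)^2\,\frac{L_j(n)}{R_j(n)}.\]
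Using $a_j\leq f^+R_j$ and Proposition~\ref{prop:third}, we get that, $\P$-almost surely,
\[\E_n[U_{n+1}^2]\leq m^2\Big(\frac{f^+-f^-}{f^-}\Big)^2f^+\sum_{j\leq K(n)}L_j(n)=O\Big(\Big(\frac{\log n}n\Big)^{3/2}\Big).\]
This is summable, so the series $\sum_nU_n$ and $\sum_nU_n^2$ both converge $\P$-almost surely (see~\cite[Section~4.5]{Durrett}). Hence $1/Z_n=\prod_{k=1}^n(1+U_k)$ has a positive limit.
\end{proof}

\subsection{Meanings and frequencies of the signals}\label{sec:meaning}
We proved in Subsection~\ref{sec:shrink} that $K(n)\sim\theta\log n$. We now prove the three items of Theorem~\ref{th:language}.

\medskip
{\bf (i)} By Proposition~\ref{prop:ac}, $\P$-almost surely, every signal $j$ has a winner $\mu(j)$, which means that $R_j-W_{\mu(j)j}$ is bounded. Proposition~\ref{prop:own} then shows that $W_{\mu(j)j}(n)/n$ has a positive limit $\chi_j$.

\medskip
{\bf (ii)} Since $S_i(n)/n\to p_i$, we have $\sum_{j\colon\mu(j)=i}\chi_j\leq p_i$ for all $i$. It is thus enough to show that $\sum_j\chi_j=1$. For $J>K(0)$ and $n\geq b_J$, set
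\[V_J(n)=\theta(m+1)+\sum_{J<j\leq K(n)}R_j(n).\]
Recall that $R_j$ increases with probability at most $f^+R_j$. A signal is created with probability at most $\theta f^+$, and it starts with total weight $m+1$. Hence $(V_J(n)/\Pi_n)_{n\geq b_J}$ is a non-negative supermartingale. Because $\sum_{j\leq K(n)}R_j(n)\sim n$, its limit is $(1-\sum_{j\leq J}\chi_j)/\Pi$. By Fatou's lemma,
\[0\leq\E\bigg[\frac{1-\sum_{j\geq1}\chi_j}\Pi\bigg]\leq\theta(m+1)\,\E\bigg[\frac1{\Pi_{b_J}}\bigg].\]
Since $1\leq\Pi_{b_J}\to+\infty$ when $J\to+\infty$, the right-hand side tends to zero, which proves (ii).

\medskip
{\bf (iii)} Let $h(l,i)$ be the probability that $i$ wins the quadratic urn started with two balls of colour $l$ and one ball of each other colour. By symmetry, $\sum_lh(l,i)=1$. In our realisation of $\P^0$, the state $c_j$ is a function of the uniform variables and of $\mathcal U_1,\ldots,\mathcal U_{j-1}$. Therefore, the variables $\ind_{\mu(j)=i}-h(c_j,i)$, for $j>K(0)$, are bounded martingale differences, and
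\[\sum_{K(0)<j\leq J}\big(\ind_{\mu(j)=i}-h(c_j,i)\big)=o(J)\]
almost surely under $\P^0$, and thus also under $\P$. Under $\P$, the number of signals created by any given state up to time $n$ is equivalent to $(\theta/m)\log n$, by~\eqref{eq:rates}, \eqref{eq:second} and Lemma~\ref{lem:count}(i). Taking $J=K(n)$ gives (iii).\qed

\section{Counting the failures: proof of Theorem~\ref{th:errors}}
For $t\geq0$, we set $\Lambda(t)=\sum_{j\leq t}L_j$. Under $\P^0$, Lemma~\ref{lem:quad} implies that
\begin{equation}\label{eq:Lambda}
\frac{\Lambda(t)}{t\log t}\to\kappa_m\text{ in probability,}\qquad
\Lambda(t)=t^{1+o(1)}\text{ a.s.,}\qquad
\log\nu_j=o(j)\text{ a.s.}
\end{equation}
Indeed, the second statement follows from $L_j\geq1$ and the Marcinkiewicz--Zygmund strong law, and the third from the Borel--Cantelli lemma. Absolute continuity preserves both modes of convergence, so~\eqref{eq:Lambda} also holds under $\P$. The next lemma relates $\eps(n)$ to $\Lambda$.

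\begin{lemma}\label{lem:sandwich}
For all $\eta\in(0,1)$, almost surely for all large $n$,
\[2(1-\eta)^2\Lambda\big((1-\eta)\theta\log n\big)\leq n\,\eps(n)\leq2(1+\eta)\Lambda\big((1+\eta)\theta\log n\big).\]
\end{lemma}

\begin{proof}
The upper bound follows from~\eqref{eq:epsL}, because $nf^+(n)\to1$, $L_j(n)\leq L_j$, $K(n)\sim\theta\log n$, and $\Lambda(t)\to+\infty$.

For the lower bound, we show that all but the most recent signals have already settled. Set $\gamma=p_*/(6m)$. By~\eqref{eq:crude}, for all large $j$ and all $n\geq b_j$,
\[\E_n\Big[\frac1{R_j(n+1)}\Big]\leq\Big(1-\frac\gamma n\Big)\frac1{R_j(n)}.\]
Thus $\E[1/R_j(tb_j)]\leq t^{-\gamma}$ for every integer $t\geq1$. We take $t_j=\lceil\mathrm e^{\eta j/\theta}\rceil$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $R_j(t_jb_j)\geq t_j^{\gamma/2}$ for all large $j$. By~\eqref{eq:Lambda}, this is larger than $\nu_j/\eta$ for all large $j$.

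Since $K(n)\sim\theta\log n$, we have $\log(t_jb_j)\sim(1+\eta)j/\theta$. Recall also that $R_j(n)\to+\infty$ for each fixed $j$. It follows that, almost surely for all large $n$,
\[R_j(n)\geq\nu_j/\eta\quad\text{ for all }j\leq(1-\eta)\theta\log n.\]
For these $j$, the total weight of the losing states at time $n$ is already $L_j$, and $L_j\leq\nu_j\leq\eta R_j(n)$. Hence
\[\frac{Q_j(n)}{R_j(n)}\geq\frac{2L_j(R_j(n)-L_j)}{R_j(n)}\geq2(1-\eta)L_j.\]
We conclude with~\eqref{eq:epsL}, since $nf^-(n)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:errors}]
The statement on $\eps(n)$ follows from Lemma~\ref{lem:sandwich} and~\eqref{eq:Lambda}, as $\eta$ is arbitrary. By Lemma~\ref{lem:count}(i), we have $M(n)\sim\sum_{k<n}\eps(k)$ almost surely. Since $k\eps(k)=(\log k)^{1+o(1)}$ almost surely, this gives $M(n)=(\log n)^{2+o(1)}$.

For the last statement, it is enough by Lemma~\ref{lem:sandwich} to show that, for all $\lambda>0$,
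\begin{equation}\label{eq:riemann}
\frac1{(\log n)^2\log\log n}\sum_{k=1}^{n-1}\frac{\Lambda(\lambda\log k)}k\to\frac{\lambda\kappa_m}2\quad\text{ in probability.}
\end{equation}
Fix an integer $D\geq1$, and split the sum into the blocks $n^{(d-1)/D}\leq k<n^{d/D}$, for $1\leq d\leq D$. On each block, the sum of $1/k$ is $(\log n)/D+O(1)$, and we bound the non-decreasing function $\Lambda$ by its values at the two ends. By~\eqref{eq:Lambda}, the left-hand side of~\eqref{eq:riemann} then lies between two quantities that converge in probability to $\lambda\kappa_m(D-1)/(2D)$ and $\lambda\kappa_m(D+1)/(2D)$. Letting $D\to+\infty$ proves~\eqref{eq:riemann}.
\end{proof}

\appendix
\section{Calculations for the quadratic urn: proof of Lemma~\ref{lem:quad}}\label{app}
We use Rubin's construction~\cite{Davis}. The colours evolve independently in continuous time, and colour $i$ waits for a time $\xi_{i,r}/r^2$ to go from $r$ to $r+1$ balls. By the lack of memory of the exponential law, the successive jumps before the first explosion are the draws of the quadratic urn. The explosion times are independent, and have densities that are bounded, continuous, and positive on $(0,+\infty)$. For any initial composition they are thus almost surely distinct, and the winner is the colour that explodes first.

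Starting from $(2,1,\ldots,1)$, the explosion times are the variables $T_1,\ldots,T_m$ used in~\eqref{eq:kappa}. The densities $g_i^*$ are also bounded, continuous, and positive on $(0,+\infty)$, so $0<\kappa_m<+\infty$. For an integer $y\geq2$, set $\rho_i(y)=\sum_{r\geq y}\xi_{i,r}/r^2$, so that colour $i$ reaches $y$ balls at time $T_i-\rho_i(y)$. We have $\E[\rho_i(y)]\leq2/y$, and $y\rho_i(y)\to1$ in $L^2$ when $y\to+\infty$.

We first study $L$. Let $Y_i$ be the final number of balls of colour $i$ if this colour loses, and $Y_i=0$ if it wins, so that $L=\sum_iY_i$. Up to a null event, $Y_i\geq y$ if and only if $\min_{l\neq i}T_l$ lies in $[T_i-\rho_i(y),T_i]$. By independence of the colours,
\[y\,\P(Y_i\geq y)=\E\bigg[y\int_{T_i-\rho_i(y)}^{T_i}g_i^*(t)\,\mathrm dt\bigg]\to\E[g_i^*(T_i)]=:\beta_i.\]
In particular, $\P(L\geq y)=O(1/y)$, and $\E[L^a]<+\infty$ for all $a\in(0,1)$. Moreover, with $x=J\log J$,
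\[J\,\P(Y_i>x)\to0,\qquad\frac Jx\,\E[Y_i\ind_{Y_i\leq x}]\to\beta_i,\qquad\frac J{x^2}\,\E[Y_i^2\ind_{Y_i\leq x}]\to0.\]
By truncation and Chebyshev's inequality, the sum of $J$ independent copies of $Y_i$, divided by $J\log J$, converges in probability to $\beta_i$. Summing over $i$ gives the weak law for $L$, because $\sum_i\beta_i=\kappa_m$.

We now turn to $\nu$. Let $y\geq m$ be an integer, and assume that $L<y$ and $\nu>y^2+y$. Then the winner $l$ has more than $y^2$ balls at the last draw of a losing colour. So one of the first $y$ jump times of some colour $i\neq l$ lies in $[T_l-\rho_l(y^2),T_l]$. For fixed $i\neq l$, each jump time of colour $i$ is independent of colour $l$ and has a density bounded by $4$. Therefore,
\[\P(\nu>y^2+y)\leq\P(L\geq y)+4m^2y\cdot\frac2{y^2}=O(1/y),\]
which implies that $\E[\log\nu]<+\infty$.\qed

\begin{thebibliography}{HSTW14}

\bibitem[APSV09]{APSV}
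R.~Argiento, R.~Pemantle, B.~Skyrms and S.~Volkov.
Learning to signal: analysis of a micro-level reinforcement model.
{\it Stochastic Process. Appl.}, 119:373--390, 2009.

\bibitem[ASZ12]{ASZ}
J.~M.~Alexander, B.~Skyrms and S.~L.~Zabell.
Inventing new signals.
{\it Dyn. Games Appl.}, 2:129--145, 2012.

\bibitem[Beg05]{Beggs}
A.~W.~Beggs.
On the convergence of reinforcement learning.
{\it J. Econom. Theory}, 122:1--36, 2005.

\bibitem[BZ09]{BZ}
J.~A.~Barrett and K.~J.~S.~Zollman.
The role of forgetting in the evolution and learning of language.
{\it J. Exp. Theor. Artif. Intell.}, 21:293--309, 2009.

\bibitem[CL09]{CL}
C.~Cotar and V.~Limic.
Attraction time for strongly reinforced walks.
{\it Ann. Appl. Probab.}, 19:1972--2007, 2009.

\bibitem[Dav90]{Davis}
B.~Davis.
Reinforced random walk.
{\it Probab. Theory Related Fields}, 84:203--229, 1990.

\bibitem[Dur19]{Durrett}
R.~Durrett.
{\it Probability: Theory and Examples}.
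Cambridge University Press, fifth edition, 2019.

\bibitem[Hop84]{Hoppe}
F.~M.~Hoppe.
P\'olya-like urns and the Ewens' sampling formula.
{\it J. Math. Biol.}, 20:91--94, 1984.

\bibitem[HST11]{HST}
Y.~Hu, B.~Skyrms and P.~Tarr\`es.
Reinforcement learning in signaling game.
arXiv:1103.5818, 2011.

\bibitem[HSTW14]{HSTW}
S.~Huttegger, B.~Skyrms, P.~Tarr\`es and E.~Wagner.
Some dynamics of signaling games.
{\it Proc. Natl. Acad. Sci. USA}, 111:10873--10880, 2014.

\bibitem[KMS21]{KMS}
D.~Kious, C.~Mailler and B.~Schapira.
The trace-reinforced ants process does not find shortest paths.
arXiv:2106.10559, 2021.

\bibitem[KT16]{KT}
D.~Kious and P.~Tarr\`es.
Reinforcement learning in social networks.
arXiv:1601.00667, 2016.

\bibitem[Lew69]{Lewis}
D.~Lewis.
{\it Convention: A Philosophical Study}.
Harvard University Press, 1969.

\bibitem[Oli09]{Oliveira}
R.~I.~Oliveira.
The onset of dominance in balls-in-bins processes with feedback.
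{\it Random Structures Algorithms}, 34:454--477, 2009.

\bibitem[PV99]{PV}
R.~Pemantle and S.~Volkov.
Vertex-reinforced random walk on $\mathbb Z$ has finite range.
{\it Ann. Probab.}, 27:1368--1388, 1999.

\bibitem[RE95]{RE}
A.~E.~Roth and I.~Erev.
Learning in extensive-form games: experimental data and simple dynamic models in the intermediate term.
{\it Games Econom. Behav.}, 8:164--212, 1995.

\bibitem[Sky10]{Skyrms}
B.~Skyrms.
{\it Signals: Evolution, Learning, and Information}.
Oxford University Press, 2010.

\end{thebibliography}

\end{document}
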